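\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{flushleft}
{\bf\LARGE Semicontinuity and jumps of the packing measure function under the open set condition}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Qiu proved that the packing measure of a self-similar set depends continuously on the iterated function system under the strong separation condition, and conjectured the same under the open set condition. We show that on this larger space the packing measure function is lower semicontinuous at every system whose attractor does not contain a similar copy of itself swept along a segment. This covers every system of dimension $s<1$, and the bound $1$ is optimal. At such a system the function is continuous if a uniform lower density inequality holds. That inequality is also necessary when the open set is convex or $s<\min\{1,d/2\}$, and then we find the exact size of the jump. The conjecture itself fails in every $\R^d$ and at every dimension $0<s\le d$, but the function is always of Baire class one.
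\end{abstract}

\section{Introduction}

We study how the packing measure of a self-similar set changes when the generating maps are perturbed and the pieces are allowed to touch. Balls are open unless marked with a bar. For $E\subset\R^d$, let $P^s_\delta(E)$ be the supremum of $\sum_i(2r_i)^s$ over disjoint families of balls $B(x_i,r_i)$ with $x_i\in E$ and $r_i\le\delta$. The \emph{packing premeasure} and the \emph{packing measure} are
$$P^s_0(E)=\inf_{\delta>0}P^s_\delta(E),\qquad \PP^s(E)=\inf\Big\{\sum_iP^s_0(E_i):E\subset\bigcup_iE_i\Big\}.$$

Fix $N\ge2$. Let $M$ be the space of \emph{iterated function systems} (IFS) $\f=(f_1,\dots,f_N)$ of contracting similitudes of $\R^d$, topologized by their coefficients. Write $r_i(\f)$ for the ratio of $f_i$ and $K(\f)$ for the attractor. Let $s(\f)$ be the solution of $\sum_ir_i(\f)^s=1$, and let $\lambda_\f$ be the self-similar probability measure with weights $r_i(\f)^{s(\f)}$.

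The IFS satisfies the \emph{open set condition} (OSC) if the sets $f_i(\OO)$ are disjoint subsets of $\OO$ for some nonempty bounded open set $\OO$. It satisfies the \emph{strong separation condition} (SSC) if the sets $f_i(K(\f))$ are disjoint. These conditions define subspaces $M_{SSC}\subset M_{OSC}$ of $M$. The \emph{packing measure function} is
$$P:M_{OSC}\to(0,\infty),\qquad P(\f)=\PP^{s(\f)}(K(\f)).$$
All limits $\g\to\f$ below are taken within $M_{OSC}$.

For Hausdorff measure, Olsen \cite{Ols} proved continuity on $M_{SSC}$, while Ayer and Strichartz \cite{AS} found a discontinuity in $M_{OSC}$. Olsen asked whether $P$ is continuous on $M_{SSC}$, and if not, whether it is of finite Baire class. Qiu \cite{Qiu} proved that it is continuous there. Feng's formula \cite{Fen} gives continuity within a class of linear Cantor sets whose open set is an interval, and this led Qiu to the following conjecture.

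\medskip
\noindent\textbf{Conjecture} (\cite{Qiu})\textbf{.} \emph{$P$ is continuous on $M_{OSC}$.}
\medskip

To describe what is true we need two notions. The first is the quantity
$$Q(\f)=\lim_{\delta\to0}\ \sup\Big\{\frac{(2r)^{s(\f)}}{\lambda_\f(B(x,r))}:x\in K(\f),\ 0<r\le\delta\Big\}.$$
We always have $P(\f)\le Q(\f)<\infty$. With $K=K(\f)$ and $s=s(\f)$, the equality $P(\f)=Q(\f)$ says that
$$\PP^s(K\cap B(x,r))\ge(1-o(1))(2r)^s\quad\text{as $r\to0$, uniformly in $x\in K$.}$$
This is an asymptotic form of the density inequality of \cite[Theorem 1.2]{Qiu}, without the requirement that the ball lie in $\OO$.

Secondly, we call $K$ \emph{ruled} if $a(K)+[0,1]t\subset K$ for some similitude $a$ and some vector $t\ne0$. A set that contains no segment is not ruled; this covers totally disconnected sets and all sets of dimension less than $1$. The Sierpi\'nski gasket and carpet are not ruled either, because a ruled set with two nonparallel segments contains a parallelogram. Our main result is the following.

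\begin{theorem}\label{T1}
Let $\f\in M_{OSC}$ and suppose that $K(\f)$ is not ruled. Then
$$P(\f)\le\liminf_{\g\to\f}P(\g)\le\limsup_{\g\to\f}P(\g)\le Q(\f).$$
In particular, $P$ is lower semicontinuous at $\f$, and it is continuous at $\f$ if $P(\f)=Q(\f)$.
\end{theorem}

This contains Qiu's theorem. It also gives continuity at Feng's linear Cantor sets with respect to \emph{all} perturbations in $M_{OSC}$; see Corollary \ref{cor}. The difficulty lies in the first inequality, since we have no control over the open sets of the nearby systems. The last inequality is attained in two large classes.

\begin{theorem}\label{T2}
Let $\f\in M_{OSC}$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] The OSC holds with a convex open set.
\item[(b)] $s(\f)<d/2$ and $r_i(\f)+r_j(\f)<1$ for $i\ne j$. This holds whenever $s(\f)<\min\{1,d/2\}$.
\end{itemize}
Then there are $\g_k\in M_{SSC}$ with $\g_k\to\f$ and $P(\g_k)\to Q(\f)$. Consequently, if $K(\f)$ is not ruled, the oscillation of $P$ at $\f$ is exactly $Q(\f)-P(\f)$, and $P$ is continuous at $\f$ if and only if $P(\f)=Q(\f)$.
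\end{theorem}

Thus for $d\ge2$ all points of continuity of dimension less than $1$ are determined. As another illustration, take the Sierpi\'nski gasket of side $1$. The balls of radius $2^{-k}$ at a vertex give $Q\ge3$, whereas $P<1.68$ by \cite{LMM}. So $P$ is lower semicontinuous at the gasket, but not continuous.

The next theorem disproves the conjecture at every dimension. It also shows that the hypothesis of Theorem \ref{T1} cannot be dropped.

\begin{theorem}\label{T3}
Let $d\ge1$.
\begin{itemize}
\item[(i)] For every $s\in(0,d)$ and $H>0$ there are $N$, $\f\in M_{OSC}$ and $\g_m\in M_{SSC}$ with $\g_m\to\f$, all of dimension $s$ and consisting of homotheties with one common ratio, such that
$$P(\f)\le(15\sqrt d)^d\quad\text{and}\quad P(\g_m)\ge H\ \text{ for all }m.$$
\item[(ii)] Let $\f$ consist of the $3^d$ homotheties of ratio $1/3$ that generate $[0,1]^d$. Then
$$\liminf_{\g\to\f}P(\g)=0\quad\text{and}\quad\limsup_{\g\to\f}P(\g)\ge2^dP(\f).$$
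\end{itemize}
\end{theorem}

Placing the one-dimensional case of (ii) on a line in $\R^d$ shows that, in every $\R^d$, lower semicontinuity can fail at $s=1$. Part (ii) is close to known computations. Its first half uses the family of tiles studied by Kenyon \cite{Ken}. The factor $2$ at an interval can be read off from Feng's formula, and it appears for the linear Gauss system in \cite{Try}. Part (i) shows that jumps also occur, with arbitrarily large size, at totally disconnected sets.

Finally, we answer Olsen's question on the larger space.

\begin{theorem}\label{T4}
The function $P$ is of Baire class one on $M_{OSC}$.
\end{theorem}

In \cite{Ols,Qiu} the maps are required to preserve a fixed compact set. Theorems \ref{T1} and \ref{T4} pass to that subspace, and the systems used for Theorem \ref{T3} preserve a fixed cube. We do not obtain a description of all points of continuity. It remains open whether $P(\f)=Q(\f)$ is necessary without (a) or (b), and at which ruled attractors lower semicontinuity survives.

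Section 2 contains the density formulae. Section 3 studies the similitudes that map a non-ruled attractor into itself, and Section 4 uses them to prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5, and Theorems \ref{T3} and \ref{T4} in Section 6.

\section{Density formulae for the packing measure}

We drop $\f$ from the notation when it is fixed, and put $r_*=\min_ir_i$. For a finite word $u=u_1\cdots u_k$ write $f_u=f_{u_1}\circ\cdots\circ f_{u_k}$, $r_u=r_{u_1}\cdots r_{u_k}$ and $K_u=f_u(K)$. The coding map from $\Sigma=\{1,\dots,N\}^\N$ onto $K$ is $\pi=\pi_\f$. For $0<\rho\le1$, let $\Lambda_\rho$ be the set of words $v$ that are minimal, in the prefix order, subject to $r_v\le\rho$. Then $r_*\rho<r_v\le\rho$ for $v\in\Lambda_\rho$. The ratio of a similitude $h$ is denoted by $|h|$ and its linear part by $Dh$.

By Schief's theorem \cite{Sch}, the OSC is equivalent to $\HH^s(K)>0$, and the open set can be chosen to meet $K$. From now on $\OO$ denotes such an open set, and $\OO_\g$ denotes one for $\g$. We use the following standard facts for $\f\in M_{OSC}$; see \cite{Hut,Mat}.

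\begin{itemize}
\item[(F1)] $K\subset\overline\OO$, and $f_u(\OO)\cap K_v=\emptyset$ if neither of $u,v$ is a prefix of the other. Hence $K\cap f_u(\OO)\subset K_u$.
\item[(F2)] $\lambda$ is the normalized restriction to $K$ of both $\HH^s$ and $\PP^s$. Also $\HH^s(K\setminus\OO)=0$, since almost every address contains a word $u$ with $K_u\subset\OO$.
\item[(F3)] For each $R$, the number of $v\in\Lambda_\rho$ such that $K_v$ meets a given ball of radius $R\rho$ is bounded independently of $\rho$ and of the ball.
\item[(F4)] As $\g\to\f$ we have $s(\g)\to s$, $\pi_\g\to\pi$ uniformly, and $\lambda_\g\to\lambda$ weakly. Hence $\lambda_\g(B(x,r))$ is lower semicontinuous and $\lambda_\g(\overline B(x,r))$ is upper semicontinuous in $(\g,x,r)$.
\item[(F5)] $\limsup_{r\to0}(2r)^s/\lambda(B(x,r))=P(\f)$ for $\lambda$-almost every $x$. This is the density theorem \cite[Theorem 6.10]{Mat}.
\end{itemize}

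The self-similarity of $\lambda$ gives, for every Borel set $S$,
\begin{equation}\label{scal}
\lambda(f_uS)\ge r_u^s\lambda(S),
\end{equation}
with equality if $f_uS$ misses $K_v$ for all $v\ne u$ of the same length as $u$. Call $S$ \emph{free} for $\f$ if this disjointness holds for every $u$. By (F1), all subsets of $\OO$ are free. The following is a small variant of the formula of Mor\'an \cite{Mor} and Qiu \cite[Corollary 2.2]{Qiu}.

\begin{lemma}\label{formula}
$P(\f)$ is the supremum of $(2r)^s/\lambda(B(x,r))$ over all free balls centered in $K$. It is also the supremum over all balls centered in $K$ and contained in $\OO$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ be free, with $x\in K$, and let $0<\varepsilon<r$. Almost every $y\in K$ lies in $f_u(B(x,\varepsilon))$ for arbitrarily long words $u$. For these words $B(y,r_u(r-\varepsilon))\subset f_uB$, and $\lambda(f_uB)=r_u^s\lambda(B)$. So (F5) gives $P(\f)\ge(2(r-\varepsilon))^s/\lambda(B)$. For the converse, apply (F5) at a typical point of $K\cap\OO$.
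\end{proof}

Call $x\in K$ \emph{exposed} if there is a word $u$ such that $f_u(x)\in\OO$ and $f_u(x)\notin K_v$ for all $v\ne u$ of the same length. Points of $K\cap\OO$ are exposed, with $u$ the empty word.

\begin{lemma}\label{usc}
$Q$ is finite and upper semicontinuous on $M_{OSC}$, and $P\le Q$. If every point of $K(\f)$ is exposed, then $P(\f)=Q(\f)$. In particular $P=Q$ on $M_{SSC}$.
\end{lemma}

\begin{proof}
Let $Q_\delta$ be the supremum in the definition of $Q$. By \eqref{scal}, pulling a ball back along an address of its center does not decrease $(2r)^s/\lambda(B(x,r))$. Hence, for $\g$ near $\f$, the supremum $Q_\delta(\g)$ may be restricted to $r\in[r_*\delta/2,\delta]$. By (F4) and compactness, $Q_\delta$ is finite and upper semicontinuous. So is $Q=\inf_\delta Q_\delta$, and $P\le Q$ by (F5).

Suppose that all points are exposed. By compactness, for each sufficiently small ball $B$ centered in $K$ there is $u$ with $f_uB\subset\OO$ and $\lambda(f_uB)=r_u^s\lambda(B)$. Lemma \ref{formula} now gives $Q(\f)\le P(\f)$. Under the SSC we can take $\OO\supset K$.
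\end{proof}

Once Theorem \ref{T1} is proved, this yields concrete points of continuity.

\begin{corollary}\label{cor}
If $K(\f)$ is not ruled and all its points are exposed, then $P$ is continuous at $\f$ on $M_{OSC}$. This applies in the following cases:
\begin{itemize}
\item[(i)] $\f\in M_{SSC}$;
\item[(ii)] $K$ is not ruled, and some $K_i$ lies in $\OO$ and misses the other $K_j$;
\item[(iii)] $d=1$, $s<1$, the maps are increasing, and the OSC holds with an interval.
\end{itemize}
\end{corollary}

\begin{proof}
Only (iii) needs comment. We may assume that $K$ has convex hull $[0,1]$ and that $\OO=(0,1)$. Since $\sum_i r_i<1$, there is a gap $(f_i(1),f_j(0))$ between two consecutive first-level intervals. The letters $i$ and $j$ expose the points $1$ and $0$.
\end{proof}

\section{Self-embeddings of non-ruled self-similar sets}

In this section and the next, $\f\in M_{OSC}$ is fixed and $K$ is not ruled. Let $V$ be the affine hull of $K$. Let $E$ be the semigroup of all similitudes $e:V\to V$ with $eK\subset K$; it contains the restrictions of all the maps $f_u$. For maps defined on $K$ put $\|a-b\|=\max_K|a-b|$. Let $m_0$ be the bound in (F3) for $R=1+\diam K$.

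Finiteness results for self-embeddings under the SSC are due to Elekes, Keleti and M\'ath\'e \cite{EKM}. The proof below builds approximate arithmetic progressions from maps near the identity, in the spirit of \cite{FHOR}.

\begin{lemma}\label{finite}
For each $c>0$ the set $\{e\in E:|e|\ge c\}$ is finite.
\end{lemma}

\begin{proof}
The set is compact. If it is infinite, there are $e_n\to e$ in $E$ with $e_n\ne e$. Put $\psi_n=e^{-1}e_n$ and $\delta_n=\|\psi_n-\mathrm{id}\|$, so that $0<\delta_n\to0$. As $K$ spans $V$, we have $D\psi_n=I+O(\delta_n)$ on $V$. Every neighborhood of $eK$ eventually contains $e_nK$, and $\HH^s(K)<\infty$. Therefore $\HH^s(e_nK\setminus eK)\to0$, and so
$$\varepsilon_n:=\HH^s\{x\in K:\psi_n(x)\notin K\}\to0.$$
Choose integers $k_n\to\infty$ with $k_n(\delta_n+\varepsilon_n)\to0$, and let
$$G_n=\{x\in K:\psi_n^j(x)\in K\text{ for }0\le j\le k_n\}.$$
Since $|\psi_n|^{k_n}\to1$, we have $\HH^s(K\setminus G_n)\le2k_n\varepsilon_n\to0$.

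The function $|\psi_n(x)-x|$ equals $\delta_n$ at some point of $K$ and has Lipschitz constant $O(\delta_n)$. So it is at least $\delta_n/2$ on a cylinder whose measure is bounded below independently of $n$. Averaging over the subcylinders from $\Lambda_{k_n\delta_n}$, we find one of them, $K_{u_n}$, for which $G_n'=K\cap f_{u_n}^{-1}G_n$ satisfies $\lambda(G_n')\to1$.

Let $\chi_n=f_{u_n}^{-1}\psi_nf_{u_n}$. Fix $x_0\in K$ and put $t_n=k_n(\chi_n(x_0)-x_0)$. Then $1/2\le|t_n|\le1/r_*$, so we may assume that $t_n\to t\ne0$. Since $D\chi_n=I+O(\delta_n)$,
$$\chi_n^j(x)=x+\frac j{k_n}t_n+O(k_n\delta_n)\qquad(x\in K,\ 0\le j\le k_n).$$
For $x\in G_n'$ these points lie in a fixed bounded part of $f_{u_n}^{-1}K$. By (F3), that part is covered by boundedly many similar copies of $K$ with ratios in $[r_*,1]$. Pass to a subsequence along which these copies converge. The sets $G_n'$ become dense in $K$, so
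$$K+[0,1]t\subset a_1K\cup\dots\cup a_mK$$
for some similitudes $a_i$. By Baire's theorem on $K\times[0,1]$, one set $a_iK$ contains $K_y+Jt$ for some word $y$ and some nondegenerate interval $J$. Thus $K$ is ruled, a contradiction.
\end{proof}

Next we find one word that every self-embedding sends away from the boundaries of the cylinders. The device of maximizing the number of neighbors comes from Schief \cite{Sch} and Feng and Lau \cite{FL}.

\begin{lemma}\label{word}
There is a word $w$ with $f_w(\overline\OO)\subset\OO$ such that, for every $e\in E$, some word $v$ satisfies $eK_w\subset f_v(\OO)$ and $r_v\le|e|$.
\end{lemma}

\begin{proof}
For a ball $B$ of $V$ with radius $\rho\le1$, let
$$\mathcal N(B)=\{a\in E:r_*\rho<|a|\le\rho,\ aK\cap B\ne\emptyset\}.$$
We first show that $\#\mathcal N(B)$ is bounded. By (F2), choose $\eta\in(0,\diam K)$ such that
$$K'=\{x\in K:\dist(x,\R^d\setminus\OO)\le\eta\}$$
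has $\lambda(K')<r_*^s/m_0$. The sets $aK$ with $a\in\mathcal N(B)$ are all covered by the same family of at most $m_0$ cylinders $K_v$, $v\in\Lambda_\rho$. Since $\lambda(aK)>r_*^s\rho^s>m_0\rho^s\lambda(K')$, some $x\in K$ has $a(x)\in f_v(K\setminus K')$ for one of these $v$.

Put $\theta=r_*\eta/\diam K$ and take $y\in\Lambda_\theta$ with $x\in K_y$. Then $\diam(aK_y)\le r_v\eta$, so $aK_y\subset K\cap f_v(\OO)\subset K_v$. Thus $f_v^{-1}af_y$ is an element of $E$ with ratio at least $r_*^2\theta$. This element, together with $v$ and $y$, determines $a$. Lemma \ref{finite} gives the required bound.

Choose $B_0$, of radius $\rho_0$, with $\#\mathcal N(B_0)$ maximal. It meets $K$. For $e\in E$ we have $e\mathcal N(B_0)\subset\mathcal N(eB_0)$, and by maximality these sets are equal. Choose $x\in K\cap B_0\cap\OO$ outside the null sets $a(K\setminus\OO)$, $a\in\mathcal N(B_0)$. Let $w$ be a prefix of an address of $x$, so long that $f_w(\overline\OO)\subset\OO$ and that $K_w\subset a(\OO\cap V)$ for each $a\in\mathcal N(B_0)$ with $x\in aK$.

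Given $e\in E$, take $v\in\Lambda_{|e|\rho_0}$ with $e(x)\in K_v$. Then $f_v|_V\in\mathcal N(eB_0)$, so $f_v|_V=ea$ with $a\in\mathcal N(B_0)$ and $x\in aK$. Hence $eK_w\subset f_v(\OO)$, and $r_v\le|e|$.
\end{proof}

We now fix notation for the rest of the proof. Put
$$E_0=\{e\in E:|e|\ge r_w\},\qquad\Gamma_L=\{y'w:y'\text{ has length at most }L\},\qquad\Gamma=\bigcup_L\Gamma_L.$$
The set $E_0$ is finite. We identify a sequence of words from $\Gamma$ with its concatenation. The compact sets $K^L=\pi(\Gamma_L^\N)$ increase with $L$, and their union is dense in $K$.

For $e\in E$ and $y=y'w\in\Gamma$, apply Lemma \ref{word} to $ef_{y'}$. This gives a word $v=v(e,y)$, which we fix, such that
\begin{equation}\label{trans}
eK_y\subset f_v(\OO)\qquad\text{and}\qquad e\cdot y:=f_v^{-1}ef_y\in E_0.
\end{equation}
Let $\mathcal S$ be the group of similitudes of $\R^d$. Given $\g\in M$, $h\in\mathcal S$, $e\in E_0$ and $z=(y_1,y_2,\dots)\in\Gamma^\N$, put $e_0=e$, $h_0=h$ and
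$$v_n=v(e_{n-1},y_n),\qquad e_n=e_{n-1}\cdot y_n,\qquad h_n=g_{v_n}^{-1}h_{n-1}g_{y_n}.$$
We call the maps $h_n$ the \emph{descendants} of $h$ along $z$. Since $|e_n|\ge r_w$, we have $r_{v_1\cdots v_n}\to0$. Hence $T_ez=v_1v_2\cdots$ is an infinite word, and $e(\pi(z))=\pi(T_ez)$.

For $h\in\mathcal S$ let $\Delta(h)=\min_{e\in E_0}\|h-e\|$. For small $c_0>0$, every $h$ with $\Delta(h)\le c_0$ has $|h|\ge r_w/2$. Using Lemma \ref{finite}, we fix $c_0$ so small that:
\begin{itemize}
\item the set $\{h\in\mathcal S:\Delta(h)\le c_0\}$ is compact;
\item if $e\in E_0$ and $\|h-e\|\le c_0$, then $\Delta(h)=\|h-e\|$;
\item if $\Delta(h)\le c_0$ and $hK\subset K$, then $\Delta(h)=0$.
\end{itemize}

\begin{lemma}\label{track}
For each $L$ there is $A=A(L)\ge2$ with the following property. For every sufficiently small $c>0$ there is a neighborhood of $\f$ such that, for $\g$ in it, $e\in E_0$, $\|h-e\|\le c$ and $y\in\Gamma_L$, the map $h_1=g_{v(e,y)}^{-1}hg_y$ satisfies $\|h_1-e\cdot y\|\le Ac$, and
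$$hg_y(x)\in K(\g)\iff h_1(x)\in K(\g)\qquad(x\in K(\g)).$$
\end{lemma}

\begin{proof}
There are finitely many pairs $(e,y)$. Write $v=v(e,y)$. For $\g=\f$ we have $\|h_1-e\cdot y\|\le c/r_v$. So we can take $A=1+\max r_v^{-1}$, by uniform continuity on the compact set of maps $h$. By \eqref{trans} and (F1), $eK_y$ is at positive distance from each $K_{v'}$ with $v'\ne v$ of the same length. For small $c$ and $\g$ near $\f$, the set $hg_yK(\g)$ therefore misses each $K_{v'}(\g)$. This gives the equivalence.
\end{proof}

\begin{lemma}\label{noether}
There is $L_0$ with the following property. Let $\g\in M$, $h\in\mathcal S$ and $e\in E_0$. Suppose that all descendants of $h$ along all $z\in\Gamma_{L_0}^\N$ satisfy $\Delta(h_n)\le c_0$. Then $hK(\g)\subset K(\g)$. If $\g=\f$, then moreover $h=e$ on $K$.
\end{lemma}

\begin{proof}
For $y\in\Gamma$ let $z_y=(y,w,w,\dots)$, and consider the equation
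\begin{equation}\label{alg}
h(\pi_\g(z_y))=\pi_\g(T_ez_y).
\end{equation}
Both $z_y$ and $T_ez_y$ are eventually periodic, the latter because $E_0$ is finite. We have
$$\pi_\g(uvvv\cdots)=g_u\big((I-Dg_v)^{-1}g_v(0)\big),$$
and $\det(I-Dg_v)\ne0$ on $M$. So, for fixed $e$ and $y$, \eqref{alg} is equivalent on $M\times\mathcal S$ to a system of polynomial equations in the coefficients of $\g$ and $h$. By Hilbert's basis theorem there is $L_0$ such that, for each $e\in E_0$, the equations with $y\in\Gamma_{L_0}$ imply those with $y\in\Gamma$.

Now assume the hypothesis, and let $z=(y_1,y_2,\dots)\in\Gamma_{L_0}^\N$. Then
$$h(\pi_\g(z))=g_{v_1\cdots v_n}\big(h_n(\pi_\g(y_{n+1}y_{n+2}\cdots))\big).$$
The argument of $g_{v_1\cdots v_n}$ stays bounded, so $h(\pi_\g(z))=\pi_\g(T_ez)$. Thus \eqref{alg} holds for $y\in\Gamma_{L_0}$, and hence for all $y\in\Gamma$. The points $\pi_\g(z_y)$ are dense in $K(\g)$, and both assertions follow.
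\end{proof}

Call $h\in\mathcal S$ \emph{rejected} if $hK\cap K=\emptyset$. Call it \emph{$c$-captured} if, for some word $v$, we have $hK\subset f_v(\OO)$ and $\Delta(f_v^{-1}h)<c$. Both are open conditions on $h$.

\begin{lemma}\label{decide}
There are $L\ge L_0$ and $c_*\in(0,c_0]$ such that the following hold.
\begin{itemize}
\item[(a)] If $\Delta(h)\le c_*$ and $hK^L\subset K$, then $\Delta(h)=0$.
\item[(b)] For each $c>0$ there is $\ell$ such that, whenever $|h|\le1$, some concatenation $y$ of at most $\ell$ words from $\Gamma_L$ makes $hf_y$ rejected or $c$-captured.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $A=A(L_0)$. Choose $c_*$ small enough for Lemma \ref{track} with $L_0$, and with $Ac_*\le c_0$. No element of the compact set $\{c_*\le\Delta\le Ac_*\}$ maps $K$ into $K$. By compactness there is $L_1\ge L_0$ such that none of them maps $K^{L_1}$ into $K$.

Let $L\ge L_1$, $e\in E_0$, $\|h-e\|\le c_*$ and $hK^L\subset K$. For $y\in\Gamma_{L_0}$ we have $f_yK^L\subset K^L$. So Lemma \ref{track}, with $\g=\f$, gives $h_1K^L\subset K$ and $\|h_1-e\cdot y\|\le Ac_*$. By the choice of $L_1$, in fact $\|h_1-e\cdot y\|<c_*$. By induction, all descendants along $\Gamma_{L_0}^\N$ have $\Delta<c_*$. Lemma \ref{noether} gives $h=e$ on $K$. Thus (a) holds for every $L\ge L_1$.

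(b) Let $\mathcal C$ be the space of tuples $C=(a_1,\dots,a_m)$ in $\mathcal S$, $0\le m\le m_0$, such that $r_*\le|a_i|\le1$, each $a_iK$ meets $K$, and the sets $a_i\OO$ are disjoint. This space is compact. Put $K_C=\bigcup_ia_iK$, and note that $a_i\OO\cap a_jK=\emptyset$ for $i\ne j$. Say that $y$ \emph{$c$-captures} $C$ if some $a_i^{-1}f_y$ is $c$-captured. For fixed $y$ and $c$, this is an open condition on $C$.

Suppose that $K\subset K_C$. A point of $K$ outside the null sets $a_j(K\setminus\OO)$ lies in some $a_i\OO$. So $K_{y'}\subset a_i\OO$ for some word $y'$, and then $K_{y'}\subset a_iK$. Hence $a_i^{-1}f_{y'}|_V\in E$. By \eqref{trans}, the word $y'w$ $c_*$-captures $C$. It follows that the increasing open sets
$$\{C:K^L\not\subset K_C\}\cup\{C:\text{some }y\in\Gamma_L\text{ $c_*$-captures }C\}\qquad(L\ge L_1)$$
cover $\mathcal C$. Fix $L\ge L_1$ for which this set is all of $\mathcal C$.

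If $K^L\subset K_C$, we obtain $y\in\Gamma_L$, $i$ and $v$ with $K_y\subset a_if_v\OO$ and $\Delta(f_v^{-1}a_i^{-1}f_y)<c_*$. Moreover,
$$f_yK^L\subset K_C\cap a_if_v\OO\subset a_i(K\cap f_v\OO)\subset a_iK_v.$$
By (a), $\Delta(f_v^{-1}a_i^{-1}f_y)=0$. So $y$ $c$-captures $C$ for \emph{every} $c>0$. If instead $K^L\not\subset K_C$, then $K_y\cap K_C=\emptyset$ for some concatenation $y$ of words from $\Gamma_L$. For fixed $c$ both conclusions are open in $C$. By compactness, concatenations of some bounded length $\ell$ suffice for all $C\in\mathcal C$.

Finally, given $h$ with $|h|\le1$, let $C$ consist of the maps $h^{-1}f_u$ with $u\in\Lambda_{|h|}$ and $K_u\cap hK\ne\emptyset$. Then $C\in\mathcal C$ and $K\cap h^{-1}K=K\cap K_C$. If $K_y\cap K_C=\emptyset$, then $hf_y$ is rejected. If $f_u^{-1}hf_y$ is $c$-captured with the word $v$, then $hf_y$ is $c$-captured with the word $uv$.
\end{proof}

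\section{Proof of Theorem \ref{T1}}

Fix $L$ and $c_*$ as in Lemma \ref{decide}, and let $\mathbb P$ be the uniform product measure on $\Gamma_L^\N$. For $\g\in M_{OSC}$ and $h\in\mathcal S$ define
$$\varphi_\g(h)=\mathbb P\{z:h(\pi_\g(z))\in K(\g)\},\qquad\mathcal D_\g=\{h\in\mathcal S:h\OO_\g\cap\OO_\g=\emptyset\}.$$
The function $\varphi_\g$ is upper semicontinuous, because $K(\g)$ is closed. It satisfies
\begin{equation}\label{mean}
\varphi_\g(h)=\frac1{\#\Gamma_L}\sum_{y\in\Gamma_L}\varphi_\g(hg_y),\qquad\varphi_\g(h)\le\sum_{v\in\Lambda}\varphi_\g(g_v^{-1}h),
\end{equation}
where $\Lambda$ is any set of words whose cylinders cover $hK(\g)\cap K(\g)$. The set $\mathcal D_\g$ is closed, and it is invariant under $h\mapsto g_v^{-1}hg_y$ for all words $v,y$. Also,
\begin{equation}\label{noemb}
hK(\g)\not\subset K(\g)\qquad(h\in\mathcal D_\g).
\end{equation}
Otherwise $h(K(\g)\cap\OO_\g)$ would be a subset of $K(\g)\setminus\OO_\g$ of positive $\HH^{s(\g)}$-measure, contrary to (F2).

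The key step is the next proposition. Its point is that $L$ does not depend on $\g$.

\begin{proposition}\label{key}
For all $\g\in M_{OSC}$ sufficiently close to $\f$, the function $\varphi_\g$ vanishes on $\mathcal D_\g$.
\end{proposition}

\begin{proof}
Put $A=A(L)$. Choose $c$ small enough for Lemma \ref{track}, with $Ac\le c_*$. Define the compact sets
$$\mathcal A=\{h:c\le\Delta(h)\le Ac\},\qquad\mathcal B=\mathcal A\cup\{h:r_*/4\le|h|\le1,\ \dist(hK,K)\le1\}.$$
With the convention $\sup\emptyset=0$, let
\begin{align*}
\Phi&=\sup\{\varphi_\g(h):h\in\mathcal D_\g,\ r_*/4\le|h|\le1\},\\
\Phi_1&=\sup\{\varphi_\g(h):h\in\mathcal D_\g,\ \Delta(h)\le c\}.
\end{align*}

By Lemma \ref{decide}(a), no element of $\mathcal A$ maps $K^L$ into $K$. By compactness there is $n_0$ such that, for each $\bar h\in\mathcal A$, the map $\bar hf_y$ is rejected for some $y\in\Gamma_L^{n_0}$. Increase $n_0$ so that also $|\bar h|r_y\le r_*/2$ for all $\bar h\in\mathcal B$ and $y\in\Gamma_L^{n_0}$. Put $\kappa=(\#\Gamma_L)^{-n_0}$ and $\varepsilon=\kappa/4$.

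\smallskip
\emph{Step 1: comparison with $\Phi_1$.} Fix $\bar h\in\mathcal B$. For $z=(y_1,y_2,\dots)$, let $\tau(z)$ be the first $n\ge n_0$ for which $\bar hf_{y_1\cdots y_n}$ is rejected or $c$-captured. If both occur, count it as a rejection. By Lemma \ref{decide}(b),
$$\mathbb P(\tau>n_0+k\ell)\le(1-(\#\Gamma_L)^{-\ell})^k.$$
Choose $n\ge n_0$ with $\mathbb P(\tau>n)\le\varepsilon/m_0$. Stopping at time $\min\{\tau,n\}$ partitions $\Gamma_L^\N$ into finitely many cylinders $y$. For $(h,\g)$ close to $(\bar h,\f)$, with $h\in\mathcal D_\g$, we estimate $\varphi_\g(hg_y)$ on each of them.

\begin{itemize}
\item If $\bar hf_y$ is rejected, then $\varphi_\g(hg_y)=0$.
\item Suppose that $\bar hf_y$ is $c$-captured with the word $v$. Then $hg_yK(\g)$ misses $K_{v'}(\g)$ for all $v'\ne v$ of the same length, and $\Delta(g_v^{-1}hg_y)<c$. Hence $\varphi_\g(hg_y)\le\Phi_1$.
\item Otherwise put $\rho=2|\bar h|r_y/r_*\le1$. The set $\bar hK_y$ meets at most $m_0$ of the cylinders $K_v$, $v\in\Lambda_\rho$, and $hg_yK(\g)$ can meet $K_v(\g)$ only for these $v$. Since $|f_v^{-1}\bar hf_y|\in[r_*/2,1/2]$, we have $|g_v^{-1}hg_y|\in[r_*/4,1]$. Hence $\varphi_\g(hg_y)\le m_0\Phi$.
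\end{itemize}

The second case has probability at most $1$, and at most $1-\kappa$ if $\bar h\in\mathcal A$. The third has probability at most $\varepsilon/m_0$. Now use \eqref{mean} and the compactness of $\mathcal A$ and $\mathcal B$. For all $\g$ in one neighborhood of $\f$ we obtain
$$\varphi_\g\le\Phi_1+\varepsilon\Phi\ \text{ on }\mathcal B\cap\mathcal D_\g,\qquad\varphi_\g\le(1-\kappa)\Phi_1+\varepsilon\Phi\ \text{ on }\mathcal A\cap\mathcal D_\g.$$
For $\g$ near $\f$, a map $h\notin\mathcal B$ with $r_*/4\le|h|\le1$ has $\varphi_\g(h)=0$. So $\Phi\le\Phi_1+\varepsilon\Phi$, and therefore
\begin{equation}\label{loss}
\Phi\le2\Phi_1,\qquad\varphi_\g\le(1-\kappa/2)\Phi_1\ \text{ on }\mathcal A\cap\mathcal D_\g.
\end{equation}

\smallskip
\emph{Step 2: a maximum principle.} Shrink the neighborhood so that Lemma \ref{track} applies, and suppose that $\Phi_1>0$. By upper semicontinuity, $\Phi_1$ is attained at some $h\in\mathcal D_\g$ with $\|h-e\|\le c$, $e\in E_0$. By \eqref{mean} and Lemma \ref{track}, $\varphi_\g(h)$ is the average over $y\in\Gamma_L$ of the values $\varphi_\g(h_1)$, where
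$$h_1=g_{v(e,y)}^{-1}hg_y\in\mathcal D_\g,\qquad\|h_1-e\cdot y\|\le Ac.$$
Each of these values is at most $\Phi_1$, and by \eqref{loss} it is strictly smaller if $h_1\in\mathcal A$. Hence every $h_1$ is again a maximizer, with $\|h_1-e\cdot y\|<c$. By induction, all descendants of $h$ along $\Gamma_L^\N$ satisfy $\Delta<c$. Lemma \ref{noether} gives $hK(\g)\subset K(\g)$, contradicting \eqref{noemb}. So $\Phi_1=0$, and then $\Phi=0$.

Finally, let $h\in\mathcal D_\g$ be arbitrary. We may assume that $r_*(\g)\ge r_*/4$. The first relation in \eqref{mean} reduces us to the case $|h|\le r_*(\g)$. The second, applied with the stopping set of $\g$ at level $|h|/r_*(\g)$, then reduces us to ratios in $[r_*/4,1]$. Thus $\varphi_\g(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound follows from Lemma \ref{usc}. For the lower bound, let $t<P(\f)$. By Lemma \ref{formula}, after a slight decrease of the radius, there is a ball $B=B(\pi(\omega),r)$ with $\overline B\subset\OO$ and $(2r)^s/\lambda(\overline B)>t$. Put $B_\g=B(\pi_\g(\omega),r)$. By (F4), for $\g$ near $\f$,
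\begin{equation}\label{good}
(2r)^{s(\g)}/\lambda_\g(B_\g)>t.
\end{equation}

Each $f_y(\overline\OO)$ with $y\in\Gamma_L$ is a compact subset of $\OO$. Choose a compact set $Y\subset\OO$ whose interior contains all these sets and $\overline B$. By (F1), for $\g$ near $\f$ and $y\in\Gamma_L$ we have $B_\g\subset Y$ and $g_yY\subset Y$, and $g_yY$ misses $K_v(\g)$ for all $v\ne y$ of the same length. Iterating the equality case of \eqref{scal} gives
\begin{equation}\label{copy}
\lambda_\g(g_yB_\g)=r_y(\g)^{s(\g)}\lambda_\g(B_\g)
\end{equation}
for every concatenation $y$ of words from $\Gamma_L$.

Now let $\g\in M_{OSC}$ be close to $\f$, and choose a word $u$ with $K_u(\g)\subset\OO_\g$. For $v\ne u$ of the same length, $g_v^{-1}g_u\in\mathcal D_\g$. By Proposition \ref{key}, there is $z=(y_1,y_2,\dots)\in\Gamma_L^\N$ such that $g_u(\pi_\g(z))$ lies in none of these $K_v(\g)$. The balls
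$$B_n=g_ug_{y_1\cdots y_n}B_\g$$
are centered in $K(\g)$ and shrink to this point. For large $n$, the ball $B_n$ therefore lies in $\OO_\g$ and misses all these $K_v(\g)$. By \eqref{scal} and \eqref{copy},
$$\frac{(\diam B_n)^{s(\g)}}{\lambda_\g(B_n)}=\frac{(2r)^{s(\g)}}{\lambda_\g(B_\g)}.$$
Lemma \ref{formula} for $\g$ and \eqref{good} give $P(\g)>t$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\f\in M_{OSC}$, and $K$ may be ruled. We first show that $Q(\f)$ is realized along the successive images of a single ball.

\begin{lemma}\label{extreme}
There are $\omega\in\Sigma$, $r\in[r_*,1]$ and letters $\xi_1,\xi_2,\dots$ such that, with $x=\pi(\omega)$ and $u_n=\xi_n\cdots\xi_1$,
\begin{itemize}
\item[(i)] $\lambda(f_{u_n}B(x,r))\le(2rr_{u_n})^s/Q(\f)$ for all $n$;
\item[(ii)] $r_{u_n}^{-1}\dist\big(f_{u_n}(x),\bigcup_{j\ne\xi_n}K_j\big)\to\infty$.
\end{itemize}
\end{lemma}

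\begin{proof}
Take $x_k\in K$ and $\rho_k\to0$ with $(2\rho_k)^s/\lambda(B(x_k,\rho_k))\to Q(\f)$. Choose $v_k\in\Lambda_{\rho_k/r_*}$ with $x_k\in K_{v_k}$, and put $B_k=f_{v_k}^{-1}B(x_k,\rho_k)$. Along a subsequence, the centers and radii of $B_k$ converge to some $x\in K$ and $r\in[r_*,1]$, and for each $n$ the last $n$ letters of $v_k$ stabilize to a word $u_n$. By \eqref{scal}, for large $k$,
$$r_{u_n}^{-s}\lambda(f_{u_n}B_k)\le r_{v_k}^{-s}\lambda(B(x_k,\rho_k)).$$
Letting $k\to\infty$ and using (F4) gives (i).

Suppose that the quantity in (ii) is at most $R$ for infinitely many $n$. For each such $n$ choose $v'_n\in\Lambda_{r_{u_n}}$, not beginning with $\xi_n$, such that $K_{v'_n}$ is within $Rr_{u_n}$ of $f_{u_n}(x)$. The open sets $f_{u_n}^{-1}f_{v'_n}\OO$ lie in a fixed bounded region, and their volumes are bounded below. They are also disjoint: for $m>n$, the map $f_{u_m}$ sends the $n$th set into $f_{\xi_m}\OO$ and the $m$th set into some $f_j\OO$ with $j\ne\xi_m$. This is impossible.
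\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Keep the notation of Lemma \ref{extreme}; the numbers $r_{u_n}$ refer to $\f$. Call $n\ge1$ \emph{bad} for $\g$ if
$$\dist(\pi_\g(u_n\omega),K_j(\g))\le r_{u_n}\quad\text{for some }j\ne\xi_n.$$
We claim that there are $C_1,\theta>0$ and, for all small $\eta>0$, systems $\g_\eta\in M_{SSC}$ tending to $\f$ as $\eta\to0$, such that
\begin{equation}\label{claim}
\begin{gathered}
r_i(\g_\eta)\le r_i,\qquad\sup_\Sigma|\pi_{\g_\eta}-\pi|\le C_1\eta,\\
\text{no $n$ with $r_{u_n}\le\theta\eta$ is bad for $\g_\eta$.}
\end{gathered}
\end{equation}

Assume this for the moment, and write $\g=\g_\eta$. By Lemma \ref{extreme}(ii), there is $n_0$ such that the quantity there exceeds $1+2C_1/\theta$ for $n>n_0$. Then no $n>n_0$ with $r_{u_n}>\theta\eta$ is bad. So no $n>n_0$ is bad at all.

Fix $r'<r$ and put $B=B(\pi_\g(\omega),r')$. For $n>n_0$ the ball $g_{u_n}B$ misses $K_j(\g)$ for all $j\ne\xi_n$. By \eqref{scal}, the quotient $(\diam g_{u_n}B)^{s(\g)}/\lambda_\g(g_{u_n}B)$ is the same for all $n\ge n_0$. Since these balls shrink, Lemma \ref{usc} gives
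$$P(\g)=Q(\g)\ge\frac{(2r'r_{u_{n_0}}(\g))^{s(\g)}}{\lambda_\g(g_{u_{n_0}}B)}.$$
By (F4) and Lemma \ref{extreme}(i), $\liminf_{\eta\to0}P(\g_\eta)\ge(r'/r)^sQ(\f)$. Letting $r'\to r$ and using Lemma \ref{usc} again, we get $P(\g_\eta)\to Q(\f)$. The last assertion of the theorem then follows from Theorem \ref{T1}. It remains to prove \eqref{claim}.

\smallskip
\emph{Case (a).} Let $U$ be the convex open set, and let $B(p,\alpha)\subset U$. Define $\g_\eta$ by
$$g_i(y)=f_i(p+(1-\eta)(y-p)).$$
By convexity, the $r_*\alpha\eta$-neighborhood of $g_i(\overline U)$ lies in $f_i(U)$. Hence $K(\g_\eta)\subset\overline U$, and its first-level pieces are at mutual distance at least $r_*\alpha\eta$. So \eqref{claim} holds with $\theta=r_*\alpha/2$.

\smallskip
\emph{Case (b).} We use a standard transversality argument; compare \cite{AKT,BSS}. Let $\g^t=(f_i+t_i)_i$, where $t$ is uniformly distributed in the ball of radius $\eta$ in $\R^{dN}$. Write $\pi_t$ for the coding map of $\g^t$. For $\alpha\in\Sigma$,
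$$\pi_t(\alpha)=\pi(\alpha)+\sum_{k\ge0}Df_{\alpha_1\cdots\alpha_k}t_{\alpha_{k+1}},$$
so $|\pi_t-\pi|\le C_1\eta$. Below, $C$ denotes constants that depend only on $\f$.

Let $\alpha,\beta\in\Sigma$ with $\alpha_1=i\ne j=\beta_1$. For $p\in\R^d$, consider the direction given by $t_i=(1-r_i)p$, $t_j=-(1-r_j)p$ and $t_k=0$ otherwise. For this $t$, and any address, the series above has norm at most $|p|$, by telescoping. So in this direction the linear part of $t\mapsto\pi_t(\alpha)-\pi_t(\beta)$ has norm at least
$$(2-r_i-r_j)|p|-(r_i+r_j)|p|=2(1-r_i-r_j)|p|.$$
By Fubini's theorem,
\begin{equation}\label{tv}
\mathrm{Prob}\{|\pi_t(\alpha)-\pi_t(\beta)|\le\rho\}\le C(\rho/\eta)^d.
\end{equation}

If $\g^t\notin M_{SSC}$, then for each $\rho<1$ there are $u,v\in\Lambda_\rho$ with different first letters and $|\pi_t(u1^\infty)-\pi_t(v1^\infty)|\le C\rho$. Since $\#\Lambda_\rho\le C\rho^{-s}$, this event has probability at most $C\rho^{d-2s}\eta^{-d}$, which tends to $0$ with $\rho$. So $\g^t\in M_{SSC}$ almost surely.

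Suppose that $r_{u_n}\le\eta$ and that $n$ is bad for $\g^t$. Then $|\pi_t(u_n\omega)-\pi_t(v1^\infty)|\le Cr_{u_n}$ for some $v\in\Lambda_{r_{u_n}}$ not beginning with $\xi_n$. The cylinder $K_v$ then lies within $C\eta$ of $f_{u_n}(x)$. By (F3), this leaves at most $C(\eta/r_{u_n})^s$ choices for $v$. By \eqref{tv}, $n$ is bad with probability at most $C(r_{u_n}/\eta)^{d-s}$. The sum over all $n$ with $r_{u_n}\le\theta\eta$ is at most $C\theta^{d-s}$. This is less than $1$ for a small $\theta$ independent of $\eta$, so some $t$ satisfies \eqref{claim}.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Put $\sigma=s/d<1$ and $b=(2n+1)^{1/\sigma}$. Choose $n\ge2$ so large that $b>2n+6$ and $(2n+1)^d\ge H$. For $0\le\varepsilon\le1/n$, consider the maps $x\mapsto(x+a)/b$ on $\R$ with digits
$$a\in\{0\}\cup\{\pm(b-1-k(1+\varepsilon)):0\le k<n\}.$$
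This system has similarity dimension $\sigma$. Denote its attractor by $F_\varepsilon\subset[-1,1]$ and its natural measure by $\mu_\varepsilon$. Every difference $\delta$ of two digits is of one of three types:
$$\text{(I) }\delta<n;\qquad\text{(II) }\delta=b-1-k(1+\varepsilon),\ 0\le k<n;\qquad\text{(III) }\delta>2(b-n-1).$$
Let $\f$ be the $d$-fold product of the system with $\varepsilon=0$. For large $m$, let $\g_m$ be the $d$-fold product of the system with $\varepsilon=2b^{-m}$. Then $N=(2n+1)^d$ and $\g_m\to\f$.

\smallskip
\emph{$\f$ satisfies the OSC.} Let $\varepsilon=0$, and let $Z_k$ be the set of sums $\sum_{i=1}^ka_ib^{k-i}$ with digits $a_i$. Then $b^kF_0=F_0+Z_k$. We claim that the distance $t$ between the sums of two different digit strings of the same length lies in $\{1\}\cup[2,\infty)$.

This holds at the first digit where the strings differ. Appending a digit to each string replaces $t$ by $|bt-\delta|$. If $t\ge2$, this is at least $2b-2(b-1)=2$. If $t=1$, it is a positive integer in type (II) and exceeds $2$ in types (I) and (III). This proves the claim.

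So an interval of length $b^{-k}$ meets at most four cylinders of level $k$. The mass distribution principle gives $\HH^\sigma(F_0)>0$, and Schief's theorem gives the OSC. The OSC passes to products.

\smallskip
\emph{The bound for $P(\f)$.} Every nonzero $q\in Z_k$ belongs to an arithmetic progression in $Z_k$ with step $1$ and length $n$. To see this, write $q=bq'+a$ with $q'\in Z_{k-1}$. If $a\ne0$, vary the last digit. If $a=0$, then $q'\ne0$. By induction and symmetry we may assume that $q'+1\in Z_{k-1}$. Then $q+j=b(q'+1)-(b-j)\in Z_k$ for $1\le j\le n$.

Let $x\in F_0\setminus\{0\}$ and let $r$ be small. Choose $k$ with $\rho=b^kr\in(3,3b]$. Then $x\in b^{-k}(F_0+q)$ for some nonzero $q\in Z_k$. The ball $B(x,r)$ contains $b^{-k}(F_0+q'')$ whenever $|q''-q|<\rho-2$. Hence
$$\mu_0(B(x,r))\ge(2n+1)^{-k}\min\{n,\rho/3\}\ge(2r)^\sigma/15.$$
Here we used $(2\rho)^\sigma\le2\rho$ and $(2\rho)^\sigma\le6(2n+1)\le15n$. A ball of radius $r$ in $\R^d$ contains the concentric open cube of side $2r/\sqrt d$. Applying (F5) at a typical point with no zero coordinate gives $P(\f)\le(15\sqrt d)^d$.

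\smallskip
\emph{$\g_m$ satisfies the SSC.} Let $\varepsilon=2b^{-m}$ and $G=F_\varepsilon-F_\varepsilon\subset[-2,2]$. Two first-level pieces meet exactly when the difference of their digits lies in $G$. The only positive difference that is at most $2$ is $1+\varepsilon$. So it suffices to show that $1+\varepsilon\notin G$.

Suppose that $1+\eta\in G$ with $0<\eta\le2/b$. Then $b+b\eta-\delta\in G$ for some digit difference $\delta$. This number exceeds $2$ in type (I) and is less than $-2$ in type (III). In type (II) it equals $1+b\eta+k(1+\varepsilon)$, which forces $k=0$. So $1+b\eta\in G$. Starting from $\eta=\varepsilon$, after $m$ steps we reach $3\in G$, which is absurd. The SSC passes to products.

\smallskip
\emph{The bound for $P(\g_m)$.} The pieces of $F_\varepsilon$ with nonzero digit lie outside $[-1/2,1/2]$. By \eqref{scal} and induction, $\mu_\varepsilon(B(0,b^{-k}/2))=(2n+1)^{-k-1}$. So the ball of radius $r=b^{-k}/2$ at the origin of $\R^d$ has $\lambda_{\g_m}$-measure at most $N^{-k-1}$, while $(2r)^s=N^{-k}$. Therefore $P(\g_m)=Q(\g_m)\ge N\ge H$.
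\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
On $\R^d$, the measure $\PP^d$ is a constant multiple of Lebesgue measure. Small balls at a vertex of the cube show that $Q(\f)\ge2^dP(\f)$. So the second assertion follows from Theorem \ref{T2}(a).

For the first, let $T_u$ be the attractor of the maps $x/3$, $(x+1)/3$ and $(x+u)/3$, as in \cite{Ken}. Then $\f$ is the $d$-fold product of the system with $u=2$. Let $u=q/p$ with integers $p\equiv1$ and $q\equiv2\pmod3$; such numbers are dense. Since $\Z=\{0,p,q\}+3\Z$, the closed set $pT_u+\Z$ contains $3^{-k}\Z$ for every $k$. So it equals $\R$, and $T_u$ has positive length. By Schief's theorem, the system and its $d$-fold product satisfy the OSC.

On the other hand, let $u_k=2/(1+3^{-k})$. For $u=u_k$ the digit strings $(1,u,\dots,u)$ and $(u,0,\dots,0)$ of length $k+1$ define the same map. So $T_{u_k}$ is covered by $3^{k+1}-1$ copies of itself of ratio $3^{-k-1}$, and it has length zero. Lebesgue measure is upper semicontinuous for the Hausdorff metric. Hence there is $u=q/p<2$ as above, within $1/k$ of $u_k$, such that $T_u$ has length less than $1/k$. The corresponding product systems lie in $M_{OSC}$ and converge to $\f$, and their packing measures tend to $0$.
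\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By the Lebesgue--Hausdorff theorem \cite[Theorem 24.10]{Kec}, it is enough to show that $\{P>t\}$ and $\{P<t\}$ are $F_\sigma$ subsets of $M_{OSC}$ for each real $t$.

By Lemma \ref{formula}, $P(\g)>t$ if and only if there are an eventually constant $\omega\in\Sigma$ and a rational $r>0$ such that
$$B(\pi_\g(\omega),r)\text{ is free for }\g\qquad\text{and}\qquad(2r)^{s(\g)}>t\,\lambda_\g(\overline B(\pi_\g(\omega),r)).$$
For fixed $\omega$ and $r$, the first condition is closed in $\g$, because the ball is open. For $t\ge0$ the second is open, by (F4), and for $t<0$ there is nothing to prove. So $\{P>t\}$ is $F_\sigma$.

Feng, Hua and Wen \cite{FHW} proved that $\PP^s=P^s_0$ on compact sets of finite premeasure. The premeasure of $K(\g)$ is finite, since $Q(\g)<\infty$. Hence $P(\g)=\inf_kP_{1/k}^{s(\g)}(K(\g))$. Each function $\g\mapsto P_{1/k}^{s(\g)}(K(\g))$ is lower semicontinuous, because a finite packing survives a small perturbation after its radii are slightly decreased. Thus $\{P<t\}$ is the union of the closed sets $\{\g:P_{1/k}^{s(\g)}(K(\g))\le t-1/j\}$ over $j,k\ge1$.
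\end{proof}

\end{document}
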